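\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\title[Positive bidiagonal factorizations by row operations]
{Positive Bidiagonal Factorizations of\\
Banded Totally Positive Matrices:\\
A Short Proof of the Existence Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semi-infinite banded totally positive matrix with $p$ subdiagonals
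and $q$ superdiagonals has a positive bidiagonal factorization exactly
when $p+q-2$ series, formed from adjacent Metelmann factors, converge.
This criterion is due to Ma\~nas. It is given a short proof here,
including its forms in terms of inverse minors and Jacobi continued
fractions, with no boundedness assumption.

The proof rests on one explicit formula. Adding a multiple of one of
the initial rows to the next row changes only two Metelmann factors,
and it translates the reciprocal of one sum by that multiple. If the
multiple is negative, no other sum increases. As a by-product, the
requirement that the free initial entries be sufficiently small is
replaced by explicit linear inequalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A matrix $T$ has bandwidth $(p,q)$ if its nonzero entries lie in the
strip $-q\le i-j\le p$. It is banded totally positive (BTP) if a minor
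is positive whenever all its diagonal positions lie in that strip.
A positive bidiagonal factorization (PBF) of $T$ is an identity
\[
 T=L_1\cdots L_p\,D\,U_q\cdots U_1,
\]
in which $D$ is positive diagonal and the matrices $L_i$ and
$U_j^{\mathsf T}$ are unit lower bidiagonal with positive
subdiagonals. Such a factorization is the hypothesis of the spectral
Favard theorem of \cite{BFM2023}. The question considered here is which
semi-infinite BTP matrices have one.

\medskip\noindent
\emph{The existence criterion.}
By Metelmann's theorem \cite{Metelmann,BFM2024}, a BTP matrix has a
factorization of the same shape in which a triangle of initial entries
vanishes on each side. To obtain a PBF, these zeros must be made
positive while the product stays fixed and all the later entries stay
positive. Branquinho, Foulqui\'e-Moreno, and Ma\~nas \cite{BFMTetra}
decided when this can be done for $(p,q)=(2,1)$, by means of a continued
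fraction. Ma\~nas \cite[Theorem~2.19 and Corollary~2.20]{Manas}
settled every bandwidth: the condition is the convergence of one series
for each pair of adjacent factors. These two statements are proved in
full below, as Theorem~\ref{thm:criterion} and
Corollary~\ref{cor:two-sided}. The stability and spectral results of
\cite{Manas} are outside the scope of this note.

The proof in \cite{Manas} appears to be the only earlier one in
arbitrary bandwidth. It constructs an analytic family of factorizations
of a finite section, bounds a family of inverse minors uniformly in the
row index, and extracts one factor at a time through higher-order
recurrences and an Abel-type determinant identity. Its necessity part
uses total nonnegativity and the Cauchy--Binet formula. None of these
steps is needed here.

\medskip\noindent
\emph{Row operations.}
Write $\eps_k$ for the reciprocal of the sum of the $k$th series.
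Lemma~\ref{lem:row} shows that adding $t$ times row $k-1$ to row $k$
preserves the Metelmann form for $t\ge-\eps_k$, and replaces $\eps_k$
by $\eps_k+t$. For $t\le0$, none of the other $\eps_j$ decreases.
The initial entries of a positive factorization amount to finitely many
such operations (Lemma~\ref{lem:split}). They can therefore be
subtracted one by one, provided those in row $k$ have sum at most
$\eps_k$. Conversely, a positive product can be written with a positive
operation on row $k$ at its left, and this forces $\eps_k>0$.
The equivalence with convergence thus uses only the product of two
bidiagonal matrices. Determinants appear only in the reformulation by
inverse minors, which also follows from Lemma~\ref{lem:row}.

The ingredients have classical sources. The substitution in
Lemma~\ref{lem:row} is a discrete reduction of order. Trench
\cite{Trench} used its differential form to modify consecutive factors
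of a disconjugate operator; see \cite{HKT} for difference equations.
For two factors it corresponds to the description of the parameter
sequences of a chain sequence \cite{Wall,Chihara}. The identity
\eqref{eq:pass} is the braid relation for elementary matrices
\cite{Lusztig,FominZelevinsky}, which \cite{Manas} uses in finite
dimension. For periodic totally nonnegative matrices, Lam and
Pylyavskyy \cite{LamPylyavskyy} studied the largest elementary factor
that can be removed, and expressed it in some cases by limits of ratios
of minors. The translation rule for $\eps_k$ resembles the behavior of
the structure functions of geometric crystals \cite{BerensteinKazhdan}.
The contribution here is to combine this rule with the monotonicity of
the neighboring series, which reduces arbitrary bandwidth to a
calculation with two factors. No result of these works is assumed.
Metelmann's theorem is quoted only to pass between BTP matrices and
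their triangular factors.

Section~\ref{sec:row} computes the effect of one row operation, and
Section~\ref{sec:existence} deduces the criterion.

\section{Metelmann products under row operations}\label{sec:row}

This section defines the adjacent series and determines how a row
operation changes them. Their partial sums are then identified with
ratios of inverse minors and with continued fractions.

\subsection{Bidiagonal products and adjacent series}\label{subsec:setup}

Rows and columns are numbered from zero, and $e_0,e_1,\dots$ are the
coordinate columns. Semi-infinite unit lower triangular matrices form a
group, in which products and inverses are computed on leading sections.
All identities below are meant in this entrywise sense.

For a real sequence $a=(a(n))_{n\ge1}$, let $\LL(a)$ be the unit lower
bidiagonal matrix with $a(n)$ in position $(n,n-1)$. Call it
\emph{positive} if every $a(n)$ is positive. The product
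$\LL(a)\LL(b)$ has at most two nonzero subdiagonals, with entries
\begin{equation}\label{eq:product}
 a(n)+b(n)\quad\text{at }(n,n-1),\qquad
 a(n)\,b(n-1)\quad\text{at }(n,n-2).
\end{equation}
In particular, if $a(n)=0$ for all $n>m$, then
\begin{align}
 \LL(a)\LL(b)&=\LL(a+b)
 &&\text{when $b(n)=0$ for all $n<m$},\label{eq:merge}\\
 \LL(a)\LL(b)&=\LL(b)\LL(a)
 &&\text{when $b(n)=0$ for all $n\le m+1$}.\label{eq:commute}
\end{align}
Let $\delta_k$ be the indicator sequence of the index $k$, and put
$X_k(t)\coloneqq\LL(t\delta_k)$. Left multiplication by $X_k(t)$ adds
$t$ times row $k-1$ to row $k$, and $X_k(t)^{-1}=X_k(-t)$.

Fix $p\ge1$. A \emph{Metelmann product} of bandwidth $p$ is a matrix
$L=\LL(\widehat a_1)\cdots\LL(\widehat a_p)$ with $\widehat a_i(n)=0$
for $n\le p-i$ and $\widehat a_i(n)>0$ for $n>p-i$. It is convenient to
count the factors from the right. With $b_j\coloneqq\widehat a_{p-j}$
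and $B_j\coloneqq\LL(b_j)$,
\[
 L=B_{p-1}\cdots B_1B_0,\qquad
 b_j(n)=0\quad(n\le j),\qquad b_j(n)>0\quad(n>j).
\]
The factor $B_j$ is equivalent to the sequence of cumulative products
\[
 \pi_j(n)\coloneqq b_j(j+1)\cdots b_j(n)\quad(n\ge j),\qquad \pi_j(j)=1.
\]

The factors are determined by $L$. Indeed, $B_ie_j=e_j$ for $i>j$, so
\[
 (B_{p-1}\cdots B_j)^{-1}e_j=B_j^{-1}e_j
 =\sum_{n\ge j}(-1)^{n-j}\pi_j(n)\,e_n .
\]
Hence $L$ determines $B_0$, then $LB_0^{-1}$ determines $B_1$, and so
on. The same argument applies to each leading section.

For $k\in\{1,\dots,p-1\}$ and $n\ge k$, define
\begin{equation}\label{eq:series}
 r_k(n)\coloneqq\frac{\pi_k(n)}{\pi_{k-1}(n)},\qquad
 S_k(n)\coloneqq\sum_{s=k}^{n}r_k(s),\qquad
 \mathfrak S_k\coloneqq\sum_{s=k}^{\infty}r_k(s),\qquad
 \eps_k(L)\coloneqq\frac1{\mathfrak S_k},
\end{equation}
with $S_k(k-1)\coloneqq0$ and $1/\infty\coloneqq0$. The $\mathfrak S_k$
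are the \emph{adjacent series} of $L$. Thus $\eps_k(L)\ge0$, with strict
inequality exactly when $\mathfrak S_k$ converges.

\subsection{The effect of one row operation}

In the next lemma, a prime marks the quantities attached to the new
matrix.

\begin{lemma}[One row operation]\label{lem:row}
Let $L$ be a Metelmann product of bandwidth $p$, let
$k\in\{1,\dots,p-1\}$, and let $t\ge-\eps_k(L)$. Put
$w(n)\coloneqq1+tS_k(n)$ for $n\ge k-1$. Then $L'\coloneqq X_k(t)L$ is
a Metelmann product of bandwidth $p$, and the following hold.
\begin{enumerate}
\item $\pi'_{k-1}(n)=w(n)\pi_{k-1}(n)$ and
$\pi'_k(n)=\pi_k(n)/w(n-1)$, while $\pi_j'=\pi_j$ for the other $j$.
\item $\eps_k(L')=\eps_k(L)+t$.
\item If $t\le0$, then $\eps_j(L')\ge\eps_j(L)$ for every $j\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $w$ is positive. This is clear for $t\ge0$, and for $t<0$
it follows from $|t|S_k(n)<|t|\mathfrak S_k\le1$.

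\emph{The new factors.}
Write $a\coloneqq b_k$, $b\coloneqq b_{k-1}$, and $r\coloneqq r_k$.
By \eqref{eq:commute}, $X_k(t)$ commutes with $B_j$ for $j>k$, and by
\eqref{eq:merge}, $X_k(t)B_k=\LL(a+t\delta_k)$. Define
\[
 a'(n)\coloneqq a(n)\frac{w(n-2)}{w(n-1)}\quad(n>k),\qquad
 b'(n)\coloneqq b(n)\frac{w(n)}{w(n-1)}\quad(n\ge k),
\]
and let both sequences vanish at the earlier indices. They have the
sign patterns of $a$ and $b$. Since $w(k-1)=1$, their cumulative
products are those in (1). It remains to check, by
\eqref{eq:product}, that
\[
 \LL(a+t\delta_k)\,\LL(b)=\LL(a')\,\LL(b').
\]
Both second subdiagonals vanish in the rows $n\le k$, and
$a'(n)b'(n-1)=a(n)b(n-1)$ for $n>k$. Both first subdiagonals vanish in
the rows $n<k$. For the remaining rows, use $w(n)-w(n-1)=tr(n)$,
together with $r(k)=1/b(k)$ and $r(n)/r(n-1)=a(n)/b(n)$. These give
$b'(k)=b(k)+t$ and
\[
 a'(n)+b'(n)-a(n)-b(n)
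 =t\,\frac{b(n)r(n)-a(n)r(n-1)}{w(n-1)}=0\qquad(n>k).
\]
Thus $L'$ is a Metelmann product satisfying (1).

\emph{The new series.}
By (1),
\[
 r_k'(n)=\frac{r_k(n)}{w(n)w(n-1)}
 =\frac{S_k(n)}{w(n)}-\frac{S_k(n-1)}{w(n-1)}.
\]
Summation gives $S_k'(n)=S_k(n)/w(n)$, that is,
$1/S_k'(n)=1/S_k(n)+t$. Letting $n\to\infty$ proves (2).
The only other terms that change are
$r'_{k-1}(n)=w(n)r_{k-1}(n)$ and $r'_{k+1}(n)=w(n-1)r_{k+1}(n)$, when
these indices occur. For $t\le0$ one has $w\le1$, which proves (3).
\end{proof}

\subsection{Inverse minors and Jacobi fractions}

Let $L$ be a Metelmann product and fix $k\in\{1,\dots,p-1\}$. Put
$\Sigma\coloneqq\diag[1,-1,1,\dots]$ and
$\mathcal Q\coloneqq\Sigma L^{-1}\Sigma$. For $n\ge1$, take the rows
$I\coloneqq\{n,\dots,n+k-1\}$ and define
\[
 \Delta_{k,n}\coloneqq\det\mathcal Q[I,\{0,\dots,k-1\}],\quad
 \Delta^*_{k,n}\coloneqq\det\mathcal Q[I,\{0,\dots,k-2,k\}],\quad
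 \kappa_{k,n}\coloneqq\frac{\Delta_{k,n}}{\Delta^*_{k,n}}.
\]
For $k=1$, the second column set is $\{1\}$. Next put
$\alpha_j\coloneqq b_k(k+j)$ for $j\ge1$ and
$\beta_j\coloneqq b_{k-1}(k+j)$ for $j\ge0$, and form the Jacobi fraction
\begin{equation}\label{eq:fraction}
 \mathcal K_k\coloneqq\beta_0-\cfrac{\beta_0\alpha_1}{
 \alpha_1+\beta_1-\cfrac{\beta_1\alpha_2}{\alpha_2+\beta_2-\cdots}}\,.
\end{equation}
Its convergents are $\mathcal K_{k,1}\coloneqq\beta_0$ and, for $n\ge2$,
the truncation $\mathcal K_{k,n}$ whose last denominator is
$\alpha_{n-1}+\beta_{n-1}$. The following identities are those of
\cite[Lemma~2.16 and Proposition~2.17]{Manas}. The one for the fraction
is Euler's conversion of a series.

\begin{proposition}[Three expressions for a partial sum]\label{prop:identities}
For $n\ge1$, the minors $\Delta_{k,n},\Delta^*_{k,n}$ and all the
denominators in $\mathcal K_{k,n}$ are positive, and
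\[
 \kappa_{k,n}=\mathcal K_{k,n}=\frac1{S_k(n+k-1)}.
\]
In particular, both sequences decrease strictly to $\eps_k(L)$.
\end{proposition}

\begin{proof}
\emph{The minors.}
Put $F\coloneqq B_{k-1}\cdots B_0$. The factors $B_i$ with $i\ge k$ fix
$e_0,\dots,e_{k-1}$, so $L^{-1}$ and $F^{-1}$ have the same first $k$
columns. Apply Jacobi's complementary-minor formula to the leading
section of $F$ of order $n+k$. Its determinant is one, and $\Sigma$
cancels the signs in the formula, so
\[
 \Delta_{k,n}=\det F[\{k,\dots,n+k-1\},\{0,\dots,n-1\}].
\]
Since $F$ has $k$ subdiagonals, this submatrix is upper triangular. Its
diagonal entries are $F_{m+k,m}=\prod_{j=0}^{k-1}b_j(m+j+1)$ for
$0\le m<n$. Hence
\begin{equation}\label{eq:minor}
 \Delta_{k,n}=\pi_0(n)\,\pi_1(n+1)\cdots\pi_{k-1}(n+k-1)>0.
\end{equation}
Now replace $L$ by $X_k(1)L$. By Lemma~\ref{lem:row}(1), this multiplies
the right side of \eqref{eq:minor} by $1+S_k(n+k-1)$. It also replaces
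$\mathcal Q$ by $\mathcal QX_k(1)$, which adds column $k$ to column
$k-1$, so the left side becomes $\Delta_{k,n}+\Delta^*_{k,n}$. Therefore
$\Delta^*_{k,n}=S_k(n+k-1)\Delta_{k,n}$.

\emph{The fraction.}
Set $y_{n-1}\coloneqq\beta_{n-1}$ and, for $j=n-2,\dots,0$,
\[
 y_j\coloneqq\beta_j-\frac{\beta_j\alpha_{j+1}}{\alpha_{j+1}+y_{j+1}}
 =\frac{\beta_jy_{j+1}}{\alpha_{j+1}+y_{j+1}}>0.
\]
Then $\mathcal K_{k,n}=y_0$, and its denominators are the positive
numbers $\alpha_j+y_j$. Iterating
$1/y_j=1/\beta_j+\alpha_{j+1}/(\beta_jy_{j+1})$ gives
\[
 \frac1{y_0}
 =\sum_{j=0}^{n-1}\frac{\alpha_1\cdots\alpha_j}{\beta_0\cdots\beta_j}
 =\sum_{j=0}^{n-1}r_k(k+j)=S_k(n+k-1).\qedhere
\]
\end{proof}

\section{Existence of global positive factorizations}\label{sec:existence}

The initial entries of a positive factorization are first separated from
the others as a product of row operations. Both directions of the
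criterion then follow from Lemma~\ref{lem:row}.

\subsection{The criterion for a lower product}

A \emph{positive factorization} of $L$ is an identity
$L=\LL(a_1)\cdots\LL(a_p)$ with positive factors. Its \emph{initial
entries} are the $p(p-1)/2$ numbers $a_i(n)$ with $n\le p-i$. They occupy
the positions of the zeros in a Metelmann product.

Let $u=(u_i(n))$ be an array of positive numbers indexed by these
positions. Extend each $u_i$ by zero for $n>p-i$, so that $u_p=0$.
By \eqref{eq:merge},
\begin{equation}\label{eq:G}
 G(u)\coloneqq\LL(u_1)\cdots\LL(u_{p-1})
 =\prod_{i=1}^{p-1}X_1\bigl(u_i(1)\bigr)\cdots X_{p-i}\bigl(u_i(p-i)\bigr),
\end{equation}
where $i$ increases from left to right.

\begin{lemma}[Separation of the initial entries]\label{lem:split}
A matrix $L$ has a positive factorization with initial entries $u$ if
and only if $G(u)^{-1}L$ is a Metelmann product of bandwidth $p$. This
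factorization is then unique. Moreover, every product of $p$ positive
factors is a Metelmann product of bandwidth $p$.
\end{lemma}

\begin{proof}
The positive tuples $(a_1,\dots,a_p)$ with initial entries $u$ are
exactly the tuples $a_i=u_i+m_i$ in which $(m_1,\dots,m_p)$ has the
Metelmann sign pattern. By \eqref{eq:merge},
$\LL(a_i)=\LL(u_i)\LL(m_i)$. By \eqref{eq:commute}, $\LL(u_i)$ commutes
with $\LL(m_j)$ for $j<i$. Consequently
\[
 \LL(a_1)\cdots\LL(a_p)=G(u)\,\LL(m_1)\cdots\LL(m_p).
\]
This proves the equivalence, and uniqueness follows from that of the
Metelmann factors. The last assertion follows from \eqref{eq:G} and
Lemma~\ref{lem:row}, which allows every $t>0$.
\end{proof}

\begin{theorem}[Existence criterion of {\cite[Theorem~2.19]{Manas}}]\label{thm:criterion}
Let $L$ be a Metelmann product of bandwidth $p\ge1$, bounded or not.
The following conditions are equivalent.
\begin{enumerate}
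\item $L$ has a positive factorization.
\item The series $\mathfrak S_k$ converges for every $k\in\{1,\dots,p-1\}$.
\item $\lim_{n\to\infty}\kappa_{k,n}>0$ for every $k\in\{1,\dots,p-1\}$.
\item The fraction $\mathcal K_k$ has a positive value for every
$k\in\{1,\dots,p-1\}$.
\end{enumerate}
Under these conditions, every sufficiently small positive array $u$ is
the array of initial entries of exactly one positive factorization of
$L$. More precisely, it suffices that
\begin{equation}\label{eq:region}
 u_1(k)+\cdots+u_{p-k}(k)\le\frac1{\mathfrak S_k},
 \qquad k\in\{1,\dots,p-1\}.
\end{equation}
\end{theorem}

\begin{proof}
For $p=1$ there is nothing to prove. By
Proposition~\ref{prop:identities}, each of (2), (3), and (4) says that
$\eps_k(L)>0$ for all $k$.

\emph{Sufficiency.}
If every $\eps_k(L)$ is positive, all sufficiently small positive arrays
satisfy \eqref{eq:region}. Let $u$ be any positive array satisfying it.
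By \eqref{eq:G}, the matrix $G(u)^{-1}L$ is obtained from $L$ by applying
the operations $X_k(-u_i(k))$ one at a time. The following property holds
at every stage: the current matrix is a Metelmann product, and for each
$k$ its $\eps_k$ is at least the sum of the entries $u_i(k)$ not yet used.

At the start, this is \eqref{eq:region}. If it holds before the operation
$X_k(-u_i(k))$, then $u_i(k)\le\eps_k$, so Lemma~\ref{lem:row} applies.
The result is a Metelmann product in which $\eps_k$ has dropped by
exactly $u_i(k)$ and no other $\eps_j$ has dropped. The property is
therefore preserved. At the end, $G(u)^{-1}L$ is a Metelmann product,
and Lemma~\ref{lem:split} gives the factorization and its uniqueness.

\emph{Necessity.}
For positive $\LL(a)$, $s>0$, and $j\ge1$, formula \eqref{eq:product}
gives
\begin{equation}\label{eq:pass}
 \LL(a)\,X_j(s)=X_{j+1}(s')\,\LL(a'),\qquad
 s'\coloneqq\frac{s\,a(j+1)}{a(j)+s},\quad
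 a'\coloneqq a+s\delta_j-s'\delta_{j+1}.
\end{equation}
Here $0<s'<a(j+1)$, so $\LL(a')$ is positive.

Let $L=\LL(a_1)\cdots\LL(a_p)$ be a positive factorization, and fix
$k\in\{1,\dots,p-1\}$. Choose $0<s<a_k(1)$. By \eqref{eq:merge},
$\LL(a_k)=X_1(s)\LL(a_k-s\delta_1)$, and the second factor is positive.
Move $X_1(s)$ to the left across the $k-1$ preceding factors by
\eqref{eq:pass}. Its index rises by one at each crossing, so
$L=X_k(t)M$, where $t>0$ and $M$ is a product of $p$ positive factors.
By Lemma~\ref{lem:split}, $M$ is a Metelmann product.
Lemma~\ref{lem:row}(2) now gives $\eps_k(L)=\eps_k(M)+t>0$.
\end{proof}

\begin{remark}[An exact test for the initial entries]\label{rem:exact}
A positive array $u$ extends to a positive factorization if and only if,
at each step of the sufficiency proof, $u_i(k)$ is at most the current
$\eps_k$. Indeed, if $G(u)^{-1}L$ is a Metelmann product, then undoing
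the steps with $t=u_i(k)>0$ shows that every intermediate matrix is one,
and Lemma~\ref{lem:row}(2) gives the inequalities. For $p=2$ there is a
single step, so \eqref{eq:region} is also necessary. This recovers the
interval $(0,1/\mathfrak S_1]$ of \cite[Proposition~2.23]{Manas}.
\end{remark}

\begin{example}[Size of the guaranteed region]
Take $b_j(n)\coloneqq(n+p-2j-1)/n$ for $n>j$, as in
\cite[Example~2.28]{Manas}. Then
\[
 r_k(n)=\frac{k(p-k)}{(n+p-2k)(n+p-2k+1)},\qquad \mathfrak S_k=k.
\]
If all initial entries equal $c>0$, condition \eqref{eq:region} becomes
$k(p-k)c\le1$ for every $k$. For $p=4$ it allows every $c\le1/4$. The
value certified in \cite{Manas} is $c=1/4096$.
\end{example}

\subsection{The criterion for the complete matrix}

The passage to BTP matrices uses Metelmann's theorem \cite{Metelmann},
in the form given in \cite[Theorem~2.16]{BFM2024}: a matrix of order
$d>\max(p,q)$ and bandwidth $(p,q)$ is BTP if and only if it equals
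$LDU$, where $D$ is positive diagonal and $L$ and $U^{\mathsf T}$ are
leading sections of Metelmann products of bandwidths $p$ and $q$.

Let $T$ be semi-infinite and BTP, with $p,q\ge1$, and apply this theorem
to its leading sections. A decomposition $LDU$ with unit triangular
$L,U$ and invertible diagonal $D$ is unique, and so are the Metelmann
factors, by Section~\ref{subsec:setup}. Truncating the factorization of
one section therefore gives that of any smaller section of order greater
than $\max(p,q)$. Hence $T=LDU$, with $D$ positive diagonal and with
$L$ and $U^{\mathsf T}$ semi-infinite Metelmann products.

\begin{corollary}[Two-sided criterion of {\cite[Corollary~2.20]{Manas}}]\label{cor:two-sided}
A semi-infinite BTP matrix $T=LDU$ of bandwidth $(p,q)$ has a PBF if and
only if the $p-1$ adjacent series of $L$ and the $q-1$ adjacent series of
$U^{\mathsf T}$ converge. Equivalently, the $p+q-2$ corresponding Jacobi
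fractions, which always converge to the limits of the inverse-minor
ratios, have positive values.
\end{corollary}

\begin{proof}
By uniqueness of $LDU$ on every leading section, a PBF of $T$ is the same
as a pair of positive factorizations $L=L_1\cdots L_p$ and
$U^{\mathsf T}=U_1^{\mathsf T}\cdots U_q^{\mathsf T}$. Apply
Theorem~\ref{thm:criterion} and Proposition~\ref{prop:identities} to each
side.
\end{proof}

The finite equivalence in \cite[Theorem~2.6]{Manas} is a consequence.

\begin{corollary}[Finite matrices]
A matrix of order $d>\max(p,q)$ and bandwidth $(p,q)$ is BTP if and only
if it has a PBF.
\end{corollary}

\begin{proof}
If the matrix is BTP, extend its Metelmann factors on each side by
$b_j(n)\coloneqq2^{-j}$ for $n\ge d$. Then $r_k(n)/r_k(n-1)=1/2$ for
$n\ge d$, so all adjacent series converge. Apply
Theorem~\ref{thm:criterion} and truncate. Conversely, extend the factors
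of a PBF by arbitrary positive entries. By Lemma~\ref{lem:split}, the
lower product and the transposed upper product are Metelmann products,
and Metelmann's theorem applies to their leading sections.
\end{proof}

\section{Conclusions and outlook}

The number $1/\mathfrak S_k$ is the largest multiple of row $k-1$ that
can be subtracted from row $k$ without leaving the class of Metelmann
products. Such a subtraction never reduces the amounts available in the
other rows. A positive factorization requires a positive amount in each
of the rows $1,\dots,p-1$, and these two facts account for the criterion
in every bandwidth.

Two questions are left open. The inequalities \eqref{eq:region} are in
general only sufficient, and the exact test of Remark~\ref{rem:exact} is
recursive; a closed description of the admissible initial entries for
$p\ge3$ is still missing. It is also natural to ask whether
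Lemma~\ref{lem:row} shortens the stability theory of \cite{Manas}, where
the perturbations reach all rows.

\end{document}
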